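# The transitive Ramsey hierarchy collapses and the pseudo-Ramsey hierarchy is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the two questions on the number of colours in the Ramsey principles between ADS and CAC. First, ADS implies Ramsey's theorem for transitive $k$-colourings of pairs for every standard $k$. This answers a question of Hirschfeldt and Shore. Second, for every $k\ge 2$, the pseudo-Ramsey theorem for $k$ colours does not imply the one for $k+1$ colours, even over $\omega$-models. Consequently the strength of the Podelski–Rybalchenko termination theorem increases strictly with the number of relations.

## 1. Introduction

We write pairs in increasing order. A colouring $c:[\mathbb N]^2\to k$ is *transitive* if $c(x,y)=c(y,z)=i$ implies $c(x,z)=i$. A *monochromatic path* is a sequence $x_0<x_1<\cdots$ with $c(x_n,x_{n+1})$ constant. We consider the following principles.

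- $\mathsf{ADS}$: every infinite linear order has an infinite ascending or descending sequence.
- $\mathsf{CAC}$: every infinite partial order has an infinite chain or antichain.
- $\mathsf{trRT}^2_k$: every transitive $k$-colouring of pairs has an infinite homogeneous set.
- $\mathsf{psRT}^2_k$ (also called $\mathsf{WRT}^2_k$): every $k$-colouring of pairs has an infinite monochromatic path.

For Ramsey's theorem, one passes from two colours to $k$ by merging colours. That argument fails for both $\mathsf{trRT}$ and $\mathsf{psRT}$.

**Previous results.** Hirschfeldt and Shore [1] proved that $\mathsf{trRT}^2_2$ is equivalent to $\mathsf{ADS}$ and that $\mathsf{CAC}$ implies each $\mathsf{trRT}^2_k$. They asked whether $\mathsf{trRT}^2_k$ implies $\mathsf{trRT}^2_{k+1}$, a question repeated by Towsner [7].

Murakami, Yamazaki and Yokoyama [3] placed $\mathsf{psRT}^2_k$ between $\mathsf{ADS}$ and $\mathsf{CAC}$. Patey [4] and Steila (see [6]) independently showed that $\mathsf{psRT}^2_2$ is equivalent to $\mathsf{ADS}$. Steila and Yokoyama [6] proved over $\mathsf{RCA}_0$ that $\mathsf{psRT}^2_k$ is equivalent to the termination theorem of Podelski and Rybalchenko [5] for $k$ relations: *a relation is well-founded if its transitive closure is contained in a union of $k$ well-founded relations.* They record as open whether $\mathsf{psRT}^2_k$ implies $\mathsf{psRT}^2_{k+1}$; see also [4].

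Lerman, Solomon and Towsner [2] separated $\mathsf{ADS}$ from $\mathsf{CAC}$, and Patey [4] extended this to every $\mathsf{psRT}^2_k$. Towsner [7] showed that the principles $\mathsf{trRT}^2_k$ together with weak König's lemma imply neither $\mathsf{CAC}$ nor closure of well-quasi-orders under products. To my knowledge, no step from $k\geq2$ to $k+1$ had been decided in either hierarchy.

**New results.** We decide all of these steps.

**Theorem A.** For every standard $k\ge2$, $\mathsf{RCA}_0\vdash \mathsf{ADS}\leftrightarrow\mathsf{trRT}^2_k$.

**Theorem B.** For every $k\ge2$ there are a computable stable colouring $c:[\mathbb N]^2\to k+1$ and an $\omega$-model of $\mathsf{RCA}_0+\mathsf{WWKL}+\mathsf{psRT}^2_k$ containing no infinite monochromatic path for $c$.

Here *stable* means that $\lim_y c(x,y)$ exists for every $x$, and $\mathsf{WWKL}$ is weak König's lemma for trees of positive measure.

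**Corollary.** Both over $\mathsf{RCA}_0$ and over $\omega$-models,
$$\mathsf{ADS}\equiv\mathsf{trRT}^2_2\equiv\mathsf{trRT}^2_3\equiv\cdots\equiv\mathsf{psRT}^2_2<\mathsf{psRT}^2_3<\mathsf{psRT}^2_4<\cdots<\mathsf{CAC}.$$
For $k\geq 2$, the termination theorem for $k$ relations does not imply the one for $k+1$ relations, even with full induction.

Section 2 proves Theorem A. The core of Theorem B is a finite game, solved in Sections 3 and 4. Section 5 turns the winning strategy into an $\omega$-model, using the iterated forcing approach of [2, 4] and a variant of Towsner's step-by-step requirements [7].

## 2. Proof of Theorem A

The implication $\mathsf{trRT}^2_k\to\mathsf{ADS}$ is immediate. For the converse we use external induction on $k$, the case $k=1$ being trivial.

Let $c:[\mathbb N]^2\to k$ be transitive. To each $y$ assign an infinite word over the alphabet $\Sigma=k\cup\{*\}$:
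$$s_y(x)=\begin{cases}c(x,y)&x<y,\\ *&x\ge y.\end{cases}$$
For $y<z$, the words $s_y,s_z$ differ at $y$. Let $d\le y$ be their first difference, and put $\tau(y,z)=(s_y(d),s_z(d))$.

Each linear order on $\Sigma$ gives a $c$-computable linear order on $\mathbb N$, by comparing the words lexicographically. Apply $\mathsf{ADS}$ successively to these $(k+1)!$ orders. After thinning, we obtain an infinite set $H$ on which each of them agrees with $<$ or with $>$.

The function $\tau$ is constant on $[H]^2$. Indeed, if $(a,b)\ne(a',b')$ are two pairs of distinct letters, some linear order on $\Sigma$ puts $a$ before $b$ and $b'$ before $a'$. If both pairs occurred as values of $\tau$, the associated lexicographic order would not be monotone on $H$.

Let $(a,b)$ be the constant value. If $a=*$, then $d=y$ for all $y<z$ in $H$, so $H$ is homogeneous of colour $b$.

Otherwise, for all $y<z$ in $H$ there is $d<y$ with $c(d,y)=a\ne c(d,z)$. By transitivity, $c(y,z)\ne a$. So $c$ uses at most $k-1$ colours on $H$, and the induction hypothesis applies. ∎

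## 3. Covers and anchored cuts

Fix a finite set $\Lambda$ of at least three colours, with $0\in\Lambda$. Put $\Lambda^-=\Lambda\setminus\{0\}$.

A *cover* is a linearly ordered set with nonempty sets $C(x,y)\subseteq\Lambda$, for $x<y$, such that
$$C(x,y)\cap C(y,z)\subseteq C(x,z)\qquad(x<y<z).$$
Write $x<_i y$ if $x<y$ and $i\in C(x,y)$. Thus the $<_i$ are transitive relations, possibly overlapping, whose union is $<$. Subsets carry the induced cover. In Sections 3 and 4 all covers are finite.

A *cut* of a cover $H$ assigns a nonempty set $\kappa(x)\subseteq\Lambda$ to each point so that
$$C(x,y)\cap\kappa(y)\subseteq\kappa(x)\qquad(x<y).$$
Cuts are exactly the ways of adding a new last point. A later point $z$ *realizes* $\kappa$ if $C(x,z)=\kappa(x)$ throughout the domain of $\kappa$.

A cut $\kappa$ is *anchored at $t$* if:

- **(A1)** $\kappa(t)=\Lambda^-$;
- **(A2)** $C(w,t)\subseteq\kappa(w)$ for all $w<t$;
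- **(A3)** $C(t,u)\cap\kappa(u)=\emptyset$ for all $u>t$.

A cover is *anchored* if each point except the first realizes an anchored cut on its predecessors. A point $t$ is *free in $H$* if $C(t,u)\ne\Lambda$ for all $u>t$ in $H$. The last point is always free.

**Lemma 3.1.** A point $t$ is the anchor of some cut of $H$ if and only if it is free in $H$.

*Proof.* Necessity follows from (A3). If $t$ is free, put $\kappa(w)=\Lambda$ for $w<t$, $\kappa(t)=\Lambda^-$, and $\kappa(u)=\Lambda\setminus C(t,u)$ for $u>t$. ∎

A nonempty subset $p$ is *good in $H$* if every anchored cut of $p$ extends to a cut of $H$ with the same anchor.

Given a cut $\kappa$ of $p$ anchored at $t$, call a colour $i$ *safe* for $x\in H$ if every $w\in p$ with $w<_i x$ satisfies $w\ne t$ and $i\in\kappa(w)$.

**Lemma 3.2.** The cut $\kappa$ extends to a cut of $H$ anchored at $t$ if and only if every $x\in H\setminus p$ has a safe colour.

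*Proof.* Every colour assigned to $x$ by such an extension is safe for $x$.

Conversely, extend $\kappa$ to $\hat\kappa$ by assigning to each $x\notin p$ all its safe colours. For every $y\in H$, all colours in $\hat\kappa(y)$ are safe for $y$. By (A2), every colour is safe for $t$. Moreover, if $i$ is safe for $y$ and $x<_i y$, then $x\ne t$ and $i\in\hat\kappa(x)$. This holds by definition when $x\in p$, and by transitivity otherwise. These observations give the cut condition, (A2) and (A3). ∎

A point $x$ is *blind* to a set $p$ if, for some colour $i$, no $w\in p$ satisfies $w<_i x$. Such a colour is always safe. The next lemma follows directly from the definitions and Lemmas 3.1 and 3.2.

**Lemma 3.3.**

1. A good subset of a good subset is good.
2. If all points outside a nonempty set $p$ are blind to $p$, then $p$ is good. In particular, nonempty final segments are good.
3. A point free in a good subset of $H$ is free in $H$. A singleton $\{z\}$ is good if and only if $z$ is free.

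**Lemma 3.4.** Let $X$ be an interval of $H$, and let $p$ be good in $X$. Suppose $z>X$ is free in $H$ and realizes an anchored cut on $p$. Suppose every other point after $X$ is either blind to $p\cup\{z\}$ or realizes the same cut on $p$ as $z$. Then $p\cup\{z\}$ is good in $H$.

*Proof.* Let $\kappa$ be a cut of $p\cup\{z\}$ anchored at $t$. We find a safe colour for each remaining point $x$. Blind points, including those before $X$, have one.

Suppose $x\in X$. If $t\in p$, take a colour safe with respect to $\kappa{\restriction}p$. If $t=z$, take one safe with respect to the cut that $z$ realizes on $p$. By (A2), it is also safe with respect to $\kappa$.

Suppose $x>X$ realizes the same cut on $p$ as $z$. If $t\in p$, any colour in $\kappa(z)$ is safe. If $t=z$, any $i$ with $z\not<_i x$ is safe, and such an $i$ exists because $z$ is free. ∎

We will also use the following immediate fact.

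**Stacking.** Suppose $X<Y$ and all points of $Y$ realize the same cut $\kappa$ on $X$. If $\lambda$ is a cut of $Y$ anchored at $t$, then $\kappa\cup\lambda$ is a cut of $X\cup Y$ anchored at $t$.

## 4. The finite game

### 4.1. Rules

A pair $w<z$ in a cover is *thin* if $|C(w,z)|=1$ and $C(w,u)\ne\Lambda$ for all $u$ between $w$ and $z$.

Let $J$ be a finite index set and $n\ge1$. In each round of the game $G(J,n)$, **Builder** adds a new last point $z$ to an anchored cover, initially empty. Then **Opponent** does two things.

1. For each $\ell\in J$ and $w<z$, she decides whether $w\prec_\ell z$. Each $\prec_\ell$ must remain transitive, and each thin pair must belong to some $\prec_\ell$.
2. For each $\ell\in J$ and each subset $p$ with maximum $z$, she names an anchored cut $\delta_\ell(p)$ of $p$.

An *$\ell$-chain* is a nonempty set $p=\{x_1<\dots<x_m\}$ such that, for every $j<m$, we have $x_j\prec_\ell x_{j+1}$ and $x_{j+1}$ realizes $\delta_\ell(\{x_1,\dots,x_j\})$. Its *demand* is $\delta_\ell(p)$.

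Builder wins if Opponent has no legal move, or if there is an $\ell$-chain of size $n$ for some $\ell$.

**Theorem 4.1.** If $|J|<|\Lambda|$, Builder has a winning strategy in $G(J,n)$.

Each player has finitely many options at each move. By König's lemma, a strategy that always terminates does so within a bounded number of rounds, and is therefore a finite object.

We reuse strategies in two ways.

**Playing in a block.** Builder can *hold* an anchored cut $\kappa$ of the current position while playing a strategy from the beginning on new points, all realizing $\kappa$. The moves are anchored by stacking. The new block is a final segment, hence good.

**Playing on selected points.** Builder can select points one at a time, each realizing the cut that a strategy prescribes on the previously selected points. We require the selected set to be good at each moment of selection. By Lemma 3.3(3), a pair thin in the selected set is then thin in the whole position. So Opponent's moves restrict to legal moves on the selected set.

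### 4.2. The induction

We prove Theorem 4.1 by induction on $|J|$. If $J=\emptyset$, Builder plays $x<y<z$ with $C(x,y)=C(x,z)=\Lambda^-$ and $C(y,z)=\{0\}$. The last pair is thin, so he wins.

Now let $J=\{1,\dots,k\}$ with $k<|\Lambda|$. Fix a winning strategy $\sigma_\ell$ in $G(J\setminus\{\ell\},n)$ for each $\ell$.

An *$\ell$-run* is a nonempty subset on which the current position, after forgetting $\prec_\ell$ and $\delta_\ell$, is a legal position of $G(J\setminus\{\ell\},n)$ played according to $\sigma_\ell$. Its *demand* is the next move of $\sigma_\ell$. A win inside an $\ell$-run is a win in the whole game. So, until Builder wins, runs have bounded size and their demands are defined.

There are now $2k$ families of subsets: the $\ell$-chains and the $\ell$-runs. Each contains all singletons. Given a positive integer $r(\mathcal F)$ for each family $\mathcal F$, say that Builder *succeeds* if he wins or some $\mathcal F$ has a good member of size $r(\mathcal F)$.

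We show by induction on $\sum_{\mathcal F}r(\mathcal F)$ that Builder can force success. Taking all values of $r$ large then proves the theorem.

If some $r(\mathcal F)=1$, the first move succeeds. Otherwise call a member of $\mathcal F$ *critical* if it has size $r(\mathcal F)-1$.

Success inside a good subset is success in the whole position, and Builder stops as soon as he succeeds. **Every assertion in the rest of Section 4 is understood to hold unless Builder succeeds first.** With this convention, the induction hypothesis reads:

> For each family, Builder has a strategy producing a good critical member.

The plan is to produce critical chains $D_1,\dots,D_k$ whose demands can be met together. We then produce one point $u$ that is $\prec_\ell$-above the end of $D_\ell$ for every $\ell$. A final point $z$ meets all the demands and makes $(u,z)$ thin, so it must extend one of the chains.

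### 4.3. Phase I: chains and points above them

Builder can produce a position $W=X_1\cup\dots\cup X_k$ as follows. In the block $X_\ell$ he produces a good critical $\ell$-chain $D_\ell$. He extends its demand to an anchored cut of $X_\ell$, and holds this cut throughout the later blocks.

By stacking, the union $\delta$ of these $k$ cuts is an anchored cut of $W$. Put $e_\ell=\max D_\ell$. This point is free in $X_\ell$ by Lemma 3.3(3). Also $\delta(e_\ell)\ne\Lambda$, by (A1) or (A3) for the demand of $D_\ell$. So every $e_\ell$ is free in $W$.

A *marking strategy* is a strategy that ends with a position and a designated free point, its *mark*.

**Lemma 4.2.** Builder can play any strategy on selected points $o_1,o_2,\dots$, obtaining each as the mark of a marking strategy of his choice. The position has the form $d_*<F_1<F_2<\cdots$, where:

- the interval $F_j$, called a *fibre*, ends with the block produced by the marking strategy for $o_j$;
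- $C(x,y)=C(o_i,o_j)$ for $x\in F_i$, $y\in F_j$ and $i<j$.

*Proof.* Put $C(d_*,x)=\Lambda^-$ for every later $x$. Each $F_j$ will begin with an extra point $d_j$, with $C(d_j,x)=\{0\}$ for the other points of $F_j$.

Suppose the strategy prescribes a cut $\kappa$ on $\{o_1,\dots,o_{j-1}\}$, anchored at $o_t$. Assign $\Lambda^-$ to $d_*$ and $\kappa(o_i)$ to every point of $F_i$. This is a cut anchored at $d_t$. When $j=1$, it is anchored at $d_*$ instead.

Play $d_j$ realizing this cut. Extending the cut by the value $\{0\}$ at $d_j$ preserves its anchor. Hold the extended cut and play the marking strategy. The set of marks remains good by Lemmas 3.3(3) and 3.4. ∎

**Lemma 4.3.** Let $S$ be a marking strategy and $\ell\in J$. Builder can reach a position containing an interval $E$ produced by $S$, with mark $e$, and a final segment $U>E$, such that for some colour $m$:

1. for $x\in E$ and $y>E$, the set $C(x,y)$ depends only on $y$, differs from $\Lambda$, and equals $\{m\}$ when $y\in U$;
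2. $U$ has a good critical $\ell$-run $P$ with $e\prec_\ell x$ for all $x\in P$.

*Proof.* Builder tries to play $\sigma_\ell$ on marks as in Lemma 4.2. Each fibre will end with a block produced by $S$, whose mark is the selected point.

Let $O$ be the current set of marks and $\kappa$ the next prescribed cut. List as $w_1,\dots,w_h$ the points $w$ free in $O$ with $|\kappa(w)|=1$. These are exactly the points that will form thin pairs with the next mark in the selected set.

Define procedures $S_0,\dots,S_h$ for use inside the next fibre. Put $S_0=S$. The procedure $S_j$ uses Lemma 4.2 to play the strategy for a good critical $\ell$-run on marks supplied by $S_{j-1}$, subject to two rules.

- If a supplied mark $z$ satisfies $w_j\not\prec_\ell z$, then $S_j$ stops immediately and returns its current position with mark $z$.
- If the critical run is obtained without this happening, the entire construction *halts*.

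Builder uses $S_h$. If it returns a mark $z$, then $w_j\not\prec_\ell z$ for all $j$. Each $(w_j,z)$ is thin in the whole position, so it belongs to some $\prec_{\ell'}$ with $\ell'\ne\ell$. Hence $O\cup\{z\}$ is a legal continuation of $G(J\setminus\{\ell\},n)$.

Since $\sigma_\ell$ is winning, the construction must eventually halt inside some $S_j$. Let $U$ be the current, unfinished fibre. Let $E$ be the block produced by $S$ at the end of the fibre of $w_j$, and write $\kappa(w_j)=\{m\}$.

Statement 1 holds because colours between fibres are constant and $w_j$ is free in $O$. The run found by $S_j$ lies entirely $\prec_\ell$-above $w_j$. It is good in a final segment of $U$, hence in $U$. This gives statement 2. ∎

**Lemma 4.4.** Builder can reach a position with intervals $W<U_1<\dots<U_k$, where $W$ is as above, and colours $m_1,\dots,m_k$ such that:

1. $C(x,y)=\{m_\ell\}$ for $x\in W\cup U_1\cup\dots\cup U_{\ell-1}$ and $y\in U_\ell$;
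2. $U_\ell$ has a good critical $\ell$-run lying entirely $\prec_\ell$-above $e_\ell$;
3. all other points are blind to $W\cup U_1\cup\dots\cup U_k$.

*Proof.* Start with the strategy producing $W$. Suppose we have a strategy giving these properties for $W,U_1,\dots,U_{\ell-1}$. The point $e_\ell$ is free in its final position, by its freeness in $W$ and properties 1 and 3.

Take $e_\ell$ as the mark and apply Lemma 4.3. Keep the intervals $W,U_1,\dots,U_{\ell-1}$ inside the resulting $E$, and put $U_\ell=U$ and $m_\ell=m$. Points between $E$ and $U$ are blind to $E$ by Lemma 4.3(1), so property 3 persists. ∎

Fix this position. Put $M=\{m_1,\dots,m_k\}$. **Since $k<|\Lambda|$, there is a colour $i_*\notin M$.**

From now on Builder works with the set $Z$ consisting of $W,U_1,\dots,U_k$ and all points played later. The other points remain blind to $Z$, so $Z$ is always good. It therefore suffices to specify anchored cuts of $Z$.

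### 4.4. Phase II: one point above all the chains

Call $x$ *$\ell$-high* if $e_\ell\prec_\ell x$. An *$\ell$-relay* is a set $X$ with a critical $\ell$-run $P$, good in $X$, whose points are all $\ell$-high. Fix an anchored extension to $X$ of the demand of $P$, and call it the *output cut*. Each $U_\ell$ is an $\ell$-relay.

**Lemma 4.5.** Within a good subset of the current position, let $X$ be an interval that is an $\ell$-relay, and let $z>X$ be the last point. Suppose $z$ realizes the output cut. Suppose every point between $X$ and $z$ is blind to $X$ or also realizes the output cut. Then $z$ is $\ell$-high.

*Proof.* By Lemma 3.4, $P\cup\{z\}$ is good. Its thin pairs ending in $z$ are therefore thin in the whole position. If no $x\in P$ satisfies $x\prec_\ell z$, these pairs all belong to relations other than $\prec_\ell$. Then $P\cup\{z\}$ is an $\ell$-run, and Builder succeeds. Otherwise $e_\ell\prec_\ell x\prec_\ell z$ for some $x\in P$. ∎

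#### Copying relays

A *link* in a cover $S$ is a pair $t<s$ such that $C_S(t,s)=\Lambda$ and
$$C_S(t,u)\cap C_S(u,s)=\emptyset\qquad(t<u<s).$$
Say that $Z$ *ends with the scaffold $S$* if it ends with consecutive blocks $(X_u)_{u\in S}$, all after $W$, such that
$$C(x,y)\subseteq C_S(u,v)\qquad(x\in X_u,\ y\in X_v,\ u<v).$$
Throughout Phase II we maintain
$$C(w,x)\subseteq M\qquad(w\in W,\ x\in Z\setminus W).\tag{1}$$

**Lemma 4.6.** Suppose $Z$ ends with the scaffold $S$. Let $S\cup\{s\}$ be a cover with a new last point $s$ and a link $(t,s)$, where $X_t$ is an $\ell$-relay. Builder can append an $\ell$-relay $X_s$ consisting entirely of $\ell$-high points, so that $Z$ ends with the scaffold $S\cup\{s\}$. For $u\ne t$, the colour set from $X_u$ to $X_s$ is exactly $C_S(u,s)$.

*Proof.* Define $\kappa$ on $Z$ to be:

- $M$ on $W$;
- $\Lambda$ between $W$ and the scaffold;
- the output cut on $X_t$;
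- $C_S(u,s)$ on $X_u$, for $u\ne t$.

For $x\in X_u$, $y\in X_v$ and $u<v$, we have
$$C(x,y)\cap\kappa(y)\subseteq C_S(u,v)\cap C_S(v,s).$$
The right side is empty if $u=t$, and is contained in $\kappa(x)$ otherwise. The other cases of the cut condition are immediate, using (1).

The anchor of the output cut is an anchor of $\kappa$. Condition (A2) follows from (1) and from $C_S(u,t)\subseteq C_S(u,s)$ for $u<t$. Condition (A3) follows from the definition of a link.

Hold $\kappa$ and produce a good critical $\ell$-run in a new block. The points of the blocks between $X_t$ and the new block are blind to $X_t$, again by the link condition. So every new point is $\ell$-high by Lemma 4.5. ∎

#### Rearranging relays

A *$j$-row* is a sequence of consecutive relays with colour set $\{j\}$ between any two of them.

**Lemma 4.7.** Suppose $Z$ ends with consecutive relays $(X_u)_{u\in A}$, with colour set $\{m(u')\}$ from $X_u$ to $X_{u'}$ whenever $u<u'$. Let $j$ differ from every $m(u)$. For any finite linear order $B$ and any injection $\pi:B\to A$, Builder can append a $j$-row $(X_v)_{v\in B}$ in which $X_v$ is an $\ell$-relay if $X_{\pi(v)}$ is.

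*Proof.* Define a cover on $A<B$. Use the given colours on $A$ and $\{j\}$ on $B$. For $u\in A$ and $v\in B$, let $C(u,v)$ contain:

- every colour other than $m(u)$ and $j$;
- $m(u)$ if and only if $u\le\pi(v)$;
- $j$ if and only if $u=\pi(v')$ for some $v'\le v$.

These sets are nonempty because $|\Lambda|\ge3$. If $u<u'$ and $m(u')\in C(u',v)$, then $u<u'\le\pi(v)$, so $C(u,v)\supseteq\Lambda\setminus\{j\}$. If $j\in C(u,v)$ and $v<v'$, then $j\in C(u,v')$. Thus we have a cover.

Each $(\pi(v),v)$ is a link. Its colour set is $\Lambda$. For $u>\pi(v)$ in $A$, we have $m(u)\notin C(u,v)$. For $v'<v$, injectivity gives $j\notin C(\pi(v),v')$. Apply Lemma 4.6 to the points of $B$ in order. ∎

**Lemma 4.8.** Starting from the end of Phase I, and given any $\ell_1,\dots,\ell_N\in J$, Builder can make $Z$ end with a $0$-row of $N$ relays whose $a$-th member is an $\ell_a$-relay consisting of $\ell_a$-high points.

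*Proof.* Choose $b\notin\{0,i_*\}$. Apply Lemma 4.7 three times, starting from $U_1,\dots,U_k$, with new row colours $i_*,b,0$.

In the third application, replace each new relay by a $0$-row of $N$ relays of the same type. To do this, let $\kappa$ be the cut from Lemma 4.6. Extend it by the value $\{0\}$ on the relays already built while holding $\kappa$. By (A1), this is a cut with the same anchor, so Builder can hold it to build the next relay. Every new point still realizes $\kappa$, so Lemma 4.5 still applies.

Now $Z$ ends with a $0$-row containing $N$ relays of each type. Two more applications of Lemma 4.7, with row colours $b$ and $0$, select the required sequence. ∎

#### Choosing which points are high

**Lemma 4.9.** Fix $h$ and a function $\theta:\{1,\dots,h\}\to J$. Suppose an anchored cover $Q$, with $1\in Q\subseteq\{1,\dots,h\}$, is revealed one point at a time in increasing order. Starting from the end of Phase I, Builder can respond to each $u\in Q$ with a $\theta(u)$-high last point $z_u$, so that the selected points form a good copy of the part of $Q$ revealed so far.

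*Proof.* For $u\in Q\setminus\{1\}$, let $\alpha(u)$ be the anchor of the cut realized by $u$. Put
$$\widehat Q=\{\gamma\subseteq\{1,\dots,h\}:\gamma\neq\emptyset,\ \min\gamma\in Q\}.$$
Order distinct sets by $\gamma<\eta$ if $\min(\gamma\mathbin\triangle\eta)\in\gamma$. Sets with smaller minimum come first, and $\{u\}$ is last among those with minimum $u$.

If $\min\beta=u>1$, the *parent* of $\beta$ is $\beta^+=\beta\cup\{\alpha(u)\}$. A set and its parent have the same maximum.

We make $\widehat Q$ a cover. For $i\ne0$, put $\gamma<_i\eta$ if $\min\gamma<_i\min\eta$ in $Q$. Let $<_0$ be the transitive closure of these steps:

- **(a)** $\gamma$ to $\eta$, when $\gamma<\eta$ and they have the same minimum;
- **(b)** $\gamma$ to $\eta$, when $\min\gamma<_0\min\eta$;
- **(c)** $\beta^+$ to $\beta$.

All steps increase, and every pair receives a colour. Extending $Q$ only appends points to this cover. Each kind of step preserves the property
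$$u<_0\min\gamma\quad\text{in }Q,\tag{2}$$
for any fixed $u$. For steps (c), this is (A2).

*Each $(\beta^+,\beta)$ is a link.* Write $s=\min\beta$ and $t=\alpha(s)$. The pair has all colours, by (A1) and (c). For $i\ne0$, (A3) excludes any $\gamma$ with $\beta^+<_i\gamma<_i\beta$.

For colour $0$, consider a sequence of steps from $\beta^+$ to $\beta$, and its first step that changes the minimum. If this step has kind (b), then (2) gives $t<_0s$, contrary to (A1). So it goes from some $\eta^+\ge\beta^+$ to $\eta$, where $\min\eta^+=t$. Deleting the common element $t$ preserves the order, so $\eta\ge\beta$. Since the sequence increases and ends at $\beta$, we have $\eta=\beta$. The sequence is therefore the single step from $\beta^+$ to $\beta$, as required.

*For $u<\min\eta$, we have $C(\{u\},\eta)=C_Q(u,\min\eta)$.* Only colour $0$ needs checking. The singleton $\{u\}$ is last among sets with minimum $u$ and is not a parent. Any sequence of steps from it thus starts with a step (b), and (2) applies.

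Builder now uses $\widehat Q$ as a scaffold, with $X_\gamma$ a $\theta(\max\gamma)$-relay. Lemma 4.8 supplies the initial $0$-row, indexed by the sets with minimum $1$. When $u$ is revealed, Lemma 4.6 supplies the blocks indexed by sets with minimum $u$, using their parent links.

Let $z_u$ be the last point of $X_{\{u\}}$. It is $\theta(u)$-high. As singletons are never parents, every point in a block with minimum $u$ realizes on the earlier selected points exactly the cut prescribed by $Q$. So the selected points form a copy of $Q$, which is good by Lemmas 3.3(3) and 3.4. ∎

**Lemma 4.10.** Builder can make the last point $\ell$-high for every $\ell\in J$, while preserving (1).

*Proof.* Let $L$ bound the lengths of the strategies producing good critical runs. Apply Lemma 4.9 with $h=kL+1$, where $\theta$ equals $\ell$ on $\{(\ell-1)L+1,\dots,\ell L\}$ and $\theta(h)$ is arbitrary.

On the selected points, Builder constructs consecutive blocks $Y_1,\dots,Y_k$. For $Y_\ell$ he uses an initial segment of the $\ell$-th group of indices and produces a good critical $\ell$-run. Its points are $\ell$-high, so $Y_\ell$ is an $\ell$-relay. All later selected points realize its output cut. These moves are anchored by stacking.

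Finally, he uses the index $h$ to add a point realizing all $k$ output cuts. By Lemma 4.5, applied within the good set of selected points, it is $\ell$-high for every $\ell$. ∎

### 4.5. The last move

Let $u$ be the point given by Lemma 4.10. Assign the cut $\delta$ to $W$, and the value $\{i_*\}$ to all of $Z\setminus W$. By (1) and $i_*\notin M$, this is a cut of $Z$ with the same anchor as $\delta$. Builder plays a point $z$ realizing it.

The points $u,z$ are consecutive and $C(u,z)=\{i_*\}$, so their pair is thin. Hence $u\prec_\ell z$ for some $\ell$. Since $e_\ell\prec_\ell u$, we have $e_\ell\prec_\ell z$. The point $z$ realizes the demand of $D_\ell$, so $D_\ell\cup\{z\}$ is an $\ell$-chain.

Every point of $W$ after $X_\ell$ realizes the same cut on $D_\ell$ as $z$. Every point of $Z$ between $W$ and $z$ is blind to $W$, by (1). By Lemma 3.4, $D_\ell\cup\{z\}$ is good.

Builder has succeeded. This completes both inductions and proves Theorem 4.1. ∎

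## 5. Proof of Theorem B

Fix $k\ge2$ and put $\Lambda=\{0,\dots,k\}$.

### 5.1. Tests and the computable instance

A *node* of length $j$ is a sequence $(F_u,\kappa_u,d_u)_{1\le u\le j}$ such that:

- $F_1<\dots<F_j$ are nonempty finite subsets of $\mathbb N$, its *witness sets*;
- the $\kappa_u$ describe an anchored cover on $\{1,\dots,j+1\}$, in which $u+1$ realizes $\kappa_u$ on $\{1,\dots,u\}$;
- the $d_u\in\mathbb N$ are auxiliary data.

A *child beyond $b$* is a one-step extension with $\min F_{j+1}>b$. An *$X$-test* is an $X$-c.e. set of nodes of bounded length that contains the empty node and is closed under initial segments.

Given $e,n$ and an oracle $X$, take the empty node and all initial segments of nodes of length less than $n$ in $W_e^X$. This gives an effective list of *test operators* $T$ such that every $X$-test has the form $T^X$.

Suppose $C$ is a cover on $\mathbb N$ for which all limits $C_\infty(x)=\lim_y C(x,y)$ exist. A node of length $j$ is *true* if
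$$C_\infty(x)=\kappa_j(u)\qquad(u\le j,\ x\in F_u).$$
The empty node is true. A test is *passed* if it has a true node that, for some $b$, has no child beyond $b$ in the test.

**Lemma 5.1.** There is a computable cover $C$ on $\mathbb N$, with all limits $C_\infty(x)$, for which every $\emptyset$-test is passed.

*Proof.* Requirement $e$ maintains a node of the $e$-th test, say of length $j$, and markers $b_0<\dots<b_j$ with $F_u\subseteq[b_{u-1},b_u)$. Initially the node is empty and $b_0=0$.

At stage $s$, find the least $e<s$, if any, whose test has enumerated a child of its node with new witness set contained in $[b_j,s)$. This requirement *acts*: it moves to that child and sets $b_{j+1}=s$. Every requirement $e'>e$ is reset to the empty node with $b_0=s$.

The marker intervals of different requirements are disjoint. After the action, if any, define $C(x,s)$ for $x<s$. If $x\in[b_{u-1},b_u)$ for a requirement whose node has length $j$, put $C(x,s)=\kappa_j(u)$. Otherwise put $C(x,s)=\Lambda$.

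To check transitivity, fix $x<y<z$. If no requirement acts in $(x,z]$, then $C(x,z)=\Lambda$. Otherwise take the least requirement acting in that interval. At stage $z$ its markers satisfy $b_0\le x<b_j\le z$. Put $b_{j+1}=\infty$, and let $x\in[b_{u-1},b_u)$ and $y\in[b_{v-1},b_v)$.

- If $u=v$, then $C(x,z)=C(y,z)$.
- If $v=j+1$, then $C(x,z)=C(x,y)$.
- If $u<v\le j$, the sets $C(x,y),C(y,z),C(x,z)$ are $\kappa_{v-1}(u),\kappa_j(v),\kappa_j(u)$, and the cut condition applies.

So $C$ is a cover.

Each test has bounded height, so each requirement acts and is reset only finitely often. Once $x$ belongs to a marker interval of requirement $e$, only actions of requirements $\le e$ can change $C(x,s)$. If $x$ never belongs to one, its value is always $\Lambda$. Thus all limits exist.

The final node of each requirement is true. It has no child beyond its last marker, since the requirement would otherwise act again. ∎

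Fix this cover, and put $c(x,y)=\min C(x,y)$. This is a computable stable $(k+1)$-colouring. Call an oracle $X$ *weak* if every $X$-test is passed. The empty set is weak.

**Lemma 5.2.** No weak oracle computes an infinite monochromatic path for $c$.

*Proof.* Let $H$ be infinite and computable from a weak oracle. Consider the test of nodes of length at most two whose witness sets are singletons from $H$, with $\kappa_1=(\Lambda^-)$ and $\kappa_2=(\Lambda^-,\{0\})$.

Nodes of length less than two have children beyond every bound. So some node of length two is true. This gives $x,y\in H$ with $C_\infty(x)\cap C_\infty(y)=\emptyset$.

If $H$ were a path of colour $i$, transitivity of $<_i$ would give $i\in C_\infty(x)$ for every $x\in H$. ∎

### 5.2. Adding solutions for $k$ colours

**Lemma 5.3.** If $X$ is weak and $f:[\mathbb N]^2\to k$ is $X$-computable, then $f$ has an infinite monochromatic path $H$ with $X\oplus H$ weak.

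*Proof.* Write $x\sqsubset_\ell y$ if $x<y$ and there is a finite increasing path of $f$-colour $\ell$ from $x$ to $y$. These relations are $X$-computable and transitive, and their union is $<$. It suffices to find an infinite $\sqsubset_\ell$-increasing sequence $G$ with $X\oplus G$ weak, since we can computably insert connecting paths.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and put
$$A_\ell=\{x:\{y:x\sqsubset_\ell y\}\in\mathcal U\}.$$
The sets $A_\ell$ cover $\mathbb N$, and each is downward closed under $\sqsubset_\ell$. Choose an $X$-computable $S\in\mathcal U$ for which
$$J=\{\ell<k:S\cap A_\ell\ne\emptyset\}$$
is minimal under inclusion. Then $J\neq\emptyset$ and $|J|<|\Lambda|$.

For $\ell\in J$, an *$\ell$-condition* is a finite $\sqsubset_\ell$-increasing sequence in $A_\ell$. Every $\ell$-condition has a proper extension. Indeed, the elements of $S$ that are $\sqsubset_\ell$-above all its entries form an $X$-computable member of $\mathcal U$, which meets $A_\ell$ by minimality.

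For a finite sequence $g$, let $T^{X\oplus g}$ be the part of a test enumerated using only $X$ and the entries of $g$. An $\ell$-condition $g$ *forces* $T$ if there are a true node $\nu\in T^{X\oplus g}$ and a bound $b$ such that no $\ell$-condition $g'$ extending $g$ has a child of $\nu$ beyond $b$ in $T^{X\oplus g'}$.

**Claim.** Given an $\ell$-condition $g_\ell$ and a test operator $T_\ell$ for each $\ell\in J$, some $g_\ell$ has an extension forcing $T_\ell$.

Suppose not. Choose $n$ exceeding the height bounds of all the $T_\ell$. By Theorem 4.1, fix a finite winning strategy for Builder in $G(J,n)$.

We define an $X$-test $T^*$. A node of length $j$, with witness sets $F_1,\dots,F_j$, records the following.

1. Numbers $y_1<\dots<y_j$ in $S$.
2. A legal position on $\{1,\dots,j\}$, played according to Builder's strategy, in which $u\prec_\ell v$ if and only if $y_u\sqsubset_\ell y_v$.
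3. For each $\ell$-chain $p$ in that position, a finite $\sqsubset_\ell$-increasing sequence $g_{\ell,p}$ and a node $\nu_{\ell,p}\in T_\ell^{X\oplus g_{\ell,p}}$.

Put $g_{\ell,\emptyset}=g_\ell$, and let $\nu_{\ell,\emptyset}$ be the empty node. For an $\ell$-chain $p$, with $u=\max p$ and $p^-=p\setminus\{u\}$, we require:

- $g_{\ell,p}$ extends $g_{\ell,p^-}$, and all its entries are $\sqsubset_\ell y_u$;
- $\nu_{\ell,p}$ is a child of $\nu_{\ell,p^-}$ whose new witness set is contained in $F_u$;
- Opponent's demand $\delta_\ell(p)$ is the last cut of $\nu_{\ell,p}$.

The last requirement makes sense: since $p$ is an $\ell$-chain, its induced cover is the cover on the first $|p|$ points described by $\nu_{\ell,p}$.

In the node of $T^*$, the datum $d_u$ codes the information added in round $u$, and $\kappa_u$ is Builder's next move. That move is defined: an $\ell$-chain $p$ has size less than $n$ because $\nu_{\ell,p}$ has length $|p|$, so Builder has not yet won.

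These conditions are $X$-c.e. and do not refer to $\mathcal U$. The length bound on Builder's strategy bounds the height. Thus $T^*$ is an $X$-test.

We show that every true node of $T^*$ has a child beyond every $b$. Take a true node of length $j$. Let $I$ consist of the pairs $(\ell,p)$, with $\ell\in J$, such that either $p=\emptyset$, or $p$ is an $\ell$-chain satisfying
$$y_{\max p}\in A_\ell\quad\text{and}\quad\kappa_j{\restriction}p=\delta_\ell(p).$$

For $(\ell,p)\in I$, downward closure of $A_\ell$ shows that $g_{\ell,p}$ is an $\ell$-condition. The node $\nu_{\ell,p}$ is true, since its witness sets lie in the corresponding $F_u$ and its last cut agrees with $\kappa_j$.

By assumption, $g_{\ell,p}$ does not force $T_\ell$. So it has an extension $g'_{\ell,p}$, still an $\ell$-condition, that enumerates a child $\nu'_{\ell,p}$ beyond $b$ and beyond all the $F_u$. Let $F_{j+1}$ be the union of the new witness sets of these children.

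Choose $y_{j+1}\in S$, larger than the earlier $y_u$, such that:

- for $(\ell,p)\in I$, every entry of $g'_{\ell,p}$ is $\sqsubset_\ell y_{j+1}$;
- for $u\le j$ and $\ell\in J$, we have $y_u\sqsubset_\ell y_{j+1}$ if and only if $y_u\in A_\ell$.

This is possible because each of the finitely many conditions defines a member of $\mathcal U$.

Each $y_u$ lies in some $A_\ell$ with $\ell\in J$. So the new relations cover all pairs and are legal for Opponent. The new $\ell$-chains are exactly the sets $p\cup\{j+1\}$ with $(\ell,p)\in I$. Assign them the data $g'_{\ell,p},\nu'_{\ell,p}$, and choose Opponent's remaining anchored cuts arbitrarily.

This gives the required child. Hence $T^*$ is not passed, contradicting weakness of $X$. The claim follows.

Now enumerate all $J$-tuples of test operators. Starting from empty conditions, alternately apply the claim to the next tuple and properly extend every condition. We obtain infinite sequences $(G_\ell)_{\ell\in J}$ such that, for every tuple $(T_\ell)_{\ell\in J}$, some $T_\ell^{X\oplus G_\ell}$ is passed.

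If no $X\oplus G_\ell$ were weak, choosing a failed test for each $\ell$ would contradict this. ∎

### 5.3. Adding paths through trees of positive measure

**Lemma 5.4.** If $X$ is weak, then $X\oplus Y$ is weak for almost every $Y\in2^{\mathbb N}$.

*Proof.* Otherwise there is a test operator $T$, of height less than some $n$, for which
$$B=\{Y:T^{X\oplus Y}\text{ is not passed}\}$$
has positive measure. Let $q$ bound the number of cuts of any cover with at most $n$ points. By Lebesgue density, after absorbing a finite prefix into $T$, we may assume $\mu(B)>1-\frac12(2q)^{-n}$.

Given a node $(F_u,\kappa_u,0)_{u\le j}$, let $O_i$, for $i\le j$, be the set of $Y$ such that $T^{X\oplus Y}$ has a node of length $i$ with cuts $\kappa_1,\dots,\kappa_i$ and witness sets contained respectively in $F_1,\dots,F_i$. These sets are effectively open relative to $X$. So the nodes satisfying
$$\mu(O_i)>(2q)^{-i}\qquad(1\le i\le j)$$
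form an $X$-test.

For a true node of this test, $\mu(O_j\cap B)>\frac12(2q)^{-j}$. For each $Y$ in this intersection, the corresponding node of $T^{X\oplus Y}$ is true, and so has a child beyond any prescribed bound.

One of the at most $q$ possible new cuts therefore works for a set of measure greater than $(2q)^{-j-1}$. Taking $F_{j+1}$ to be a sufficiently long interval beyond the bound and the earlier witness sets gives a child in our test. Thus this test is not passed, a contradiction. ∎

### 5.4. The model

Start with $X_0=\emptyset$. Using Lemmas 5.3 and 5.4, construct weak sets $X_0\le_T X_1\le_T\cdots$ so that every instance of $\mathsf{psRT}^2_k$ or $\mathsf{WWKL}$ computable from some $X_s$ has a solution computable from some $X_t$.

The Turing ideal
$$\mathcal I=\{Y:\exists s\ (Y\le_T X_s)\}$$
is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{WWKL}+\mathsf{psRT}^2_k$. It contains $c$. By Lemma 5.2, it contains no infinite monochromatic path for $c$. This proves Theorem B. ∎

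## 6. A remaining question

Towsner's separations [7] hold in the presence of full weak König's lemma. Our proof gives only $\mathsf{WWKL}$, because Builder adapts to Opponent's answers, and different branches of a tree may demand incompatible continuations. We leave open whether $\mathsf{WKL}_0+\mathsf{psRT}^2_k$ implies $\mathsf{psRT}^2_{k+1}$.
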